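\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,textcomp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\cent}{\mbox{\textcent}}
\newcommand{\IPc}{\mathsf{IP}(\mbox{cons-space})}
\newcommand{\OIPc}{\mathsf{oneway\mbox{-}IP}(\mbox{cons-space})}
\newcommand{\DIPc}{\mathsf{discreet\mbox{-}IP}(\mbox{cons-space})}
\newcommand{\AMs}{\mathsf{AM}(n^3\mbox{-space})}
\newcommand{\AMst}{\mathsf{AM}(n^3\mbox{-space},\,2^{O(n^2)}\mbox{-time})}
\newcommand{\NT}{\mathsf{NTISP}(2^{O(n^2)},n^3)}
\newcommand{\DTIME}{\mathsf{DTIME}}
\newcommand{\NSPACE}{\mathsf{NSPACE}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\rej}{\mathit{rej}}
\newcommand{\Ex}{\mathbb{E}}

\title{Finite state verifiers for cubic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

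\begin{document}
\maketitle

\begin{abstract}
We show that two-way probabilistic finite automata can verify every language in $\NSPACE(n^3)$, and every language in $\DTIME(2^{O(n^{3/2})})$, with arbitrarily small error, even when running forever counts as an error. This improves the lower bound $\mathsf{E}=\DTIME(2^{O(n)})$ of Dwork and Stockmeyer. Our verifiers simulate any Arthur-Merlin game with $O(n^3)$ space and $2^{O(n^2)}$ time, and send nothing but public coin tosses to the prover. It turns out that cubic space is also the limit for all verifiers of this kind, including those that merely read a certificate: their languages have Arthur-Merlin games with $O(n^3)$ space. A corollary of the lower bound is that requiring perfect completeness strictly reduces the power of finite state verifiers.
\end{abstract}

\section{Introduction}\label{sec:intro}

Private coins make finite automata remarkably strong verifiers. If such a machine may run forever on nonmembers, it can verify any recursively enumerable language \cite{CL89}. A constant number of private coins already suffices for $\mathsf{NL}$ \cite{SY14}, and for $\mathsf{P}$ when public coins are added \cite{GS25}. In the standard model of Dwork and Stockmeyer \cite{DS92}, coins are unlimited, and nonmembers must be rejected with high probability. The best lower bound that we know of for this model is still the one in their paper, namely, alternating linear space, or $\mathsf{E}$. Linear space looks like a natural limit. The verifier compares successive configurations by using its input as a ruler, and a verifier that never errs on members provably cannot go further.

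In this paper, we show that two-sided error raises the limit from linear to cubic. Call a verifier \emph{discreet} if it tosses private coins, but sends only public ones. We prove that
\[
\NSPACE(n^3)\ \subseteq\ \AMst\ \subseteq\ \DIPc\ \subseteq\ \AMs .
\]
The last class is alternating cubic space, so the two ends of this chain are related as $\mathsf{NL}$ is to $\mathsf{P}$. The second inclusion implies that the class of Dwork and Stockmeyer strictly contains $\mathsf{E}$. The third does not cover verifiers whose messages depend on their private coins, and that case is left open here.

The exponent 3 arises as follows. The verifier has $\Theta(n)$ configurations, and the probability of being in each of them can store a number. These numbers can be compared to a precision of $\Theta(n^2)$ bits, because the verifier can run $\Theta(n)$ nested statistical tests, each of which magnifies a bias by a factor of $2^{\Theta(n)}$. For the upper bound, we show that this precision is enough to follow the verifier's distribution through a computation of doubly exponential length.

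Section \ref{sec:prelim} reviews the definitions and the known bounds. The simulation of cubic space is given in Section \ref{sec:lower}, and the upper bound in Section \ref{sec:upper}. Section \ref{sec:perfect} deals with perfect completeness, and Section \ref{sec:open} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of Say and Yakary{\i}lmaz \cite{SY14}; see \cite{Co93} for a survey of the area.

A \emph{verifier} is a probabilistic Turing machine with fair coins, a work tape, and a two-way read-only input tape containing $\cent x\cent$. We write $n=|x|$ and $m=n+2$, and number the cells of the input tape $0,\ldots,m-1$. In a communication step, the verifier writes a symbol in a shared cell. The prover replaces it with a symbol determined by $x$ and the messages it has received so far. Earlier messages and coin tosses cannot be read again. A \emph{finite state verifier}, or 2pfa verifier, has no work tape.

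A verifier \emph{verifies $L$ with error} $\varepsilon<\frac12$ if
\begin{enumerate}
\item for every $x\in L$, some prover makes it accept with probability at least $1-\varepsilon$, and
\item for every $x\notin L$, it rejects with probability at least $1-\varepsilon$ against every prover.
\end{enumerate}
This is the ``strong'' definition, and the only one we use. The verifier has \emph{perfect completeness} if the probability in the first condition is 1.

$\IPc$ is the class of languages with finite state verifiers. In the subclass $\OIPc$, the prover's answers form a fixed, possibly infinite, certificate. Classes defined by verifiers all of whose coins are public are named $\mathsf{AM}(\cdots)$, and space bounds in these names are meant up to constant factors. $\mathsf{NTISP}(t,s)$ denotes simultaneous nondeterministic time $t$ and space $O(s)$. The bounds of Dwork and Stockmeyer \cite{DS92} and of Condon and Lipton \cite{CL89} are
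\begin{equation}\label{eq:known}
\mathsf{E}\ \subseteq\ \IPc\ \subseteq\ \mathsf{ATIME}\bigl(2^{2^{O(n)}}\bigr).
\end{equation}

A verifier is \emph{discreet} if the message it sends in each communication step is the outcome of a fresh toss of a fair coin. Its other coins are private. This is the information pattern of the debates against a random opponent studied in \cite{CFLS97}. A prover for a discreet verifier defines a random \emph{transcript} $(r_1,a_1),(r_2,a_2),\ldots$, where the $r_i$ are the public coins, and the answer $a_i$ is a function of $x,r_1,\ldots,r_i$. We imagine that the transcript continues after the verifier halts, so that it is independent of the private coins. Public coins that the verifier disregards serve only to randomize the prover, which never helps it. Hence
\[
\OIPc\cup\mathsf{AM}(\mbox{cons-space})\ \subseteq\ \DIPc\ \subseteq\ \IPc .
\]

Two known results relate the Arthur-Merlin classes in our theorems to conventional ones.

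\begin{fact}[\cite{Co89}]\label{fact:condon}
$\AMs=\DTIME(2^{O(n^3)})$.
\end{fact}

\begin{fact}\label{fact:fl}
$\NSPACE(n^3)\cup\DTIME(2^{O(n^{3/2})})\subseteq\AMst$.
\end{fact}

Fact \ref{fact:fl} is an instance of Fortnow and Lund's simulation of alternation \cite{FL93}. Since the space bound is critical for us, a proof is included in Appendix \ref{app:fl}.

\section{2pfa verifiers and cubic-space Arthur-Merlin games}\label{sec:lower}

We reduce the verifier's memory in three steps: from $n^3$ to $n^2$, from $n^2$ to $n$, and from $n$ to a constant. In the intermediate stages, the verifier consists of a part with a large memory and no secrets, and a part with secrets and a finite memory.

\subsection{Directors and probes}

A \emph{director} is a deterministic Turing machine with input $x$ that can read the next pair of the transcript, issue a command from a finite set, or stop. A \emph{probe} is a 2pfa on $\cent x\cent$ that responds to each command with a computation of $O(n)$ steps. The probe may reject at any time. When the director stops, the probe accepts, rejects, or abstains. Neither the director nor the prover receives any information from the probe.

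Given a prover, let $\acc$ be the probability that the probe accepts, and let $\rej$ be the probability that the probe rejects \emph{or the director never stops}. For $0<\varepsilon<1$, a director and a probe form an \emph{$\varepsilon$-scheme} for $L$ if there is a bound $B=2^{2^{O(n)}}$ such that, for all sufficiently long $x$,
\begin{itemize}
\item[(C)] if $x\in L$, there is a prover with which the director always stops within $B$ steps, $\acc\ge 1/B$, and $\rej\le\varepsilon\cdot\acc$;
\item[(S)] if $x\notin L$, every prover has $\rej\ge1/B$ and $\acc\le\varepsilon\cdot\rej$.
\end{itemize}
By averaging, (S) extends to randomized provers. The \emph{space} of a scheme is that of its director. A scheme is \emph{one-way} if the director and the prover in (C) disregard the public coins.

We call the position of the probe's head its \emph{address}. The following operations are available.
\begin{itemize}
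\item The probe can pick a random address, each one with probability at least $2^{-m}$. It walks right from cell 0 until it tosses tails or reaches cell $m-1$.
\item The director can issue commands \emph{to address $j$}. Let a \emph{shift} command move the head from cell $i$ to cell $i+1\bmod m$. The director issues $m-j$ shifts, then commands that are obeyed only on cell 0, and then $j$ more shifts. Every address is unchanged by this procedure.
\item The director can \emph{send} the probe to address $j$, provided that the probe is in a specified state. It replaces the middle part above by an order to walk to cell 0 if in that state.
\item The director can have the probe toss a coin with any dyadic bias $u\in[0,1)$. It dictates the binary digits of $u$, and the probe compares them with random bits.
\end{itemize}

A director can \emph{delegate} the memory of a machine that it simulates to the prover. The work tape of that machine is divided into $m$ \emph{registers} of $w$ bits each. The director stores the state, the head positions, and one register at a time. It starts by \emph{writing} the blank content to every register. To simulate a step, it \emph{reads} the register under the work head by asking the prover for $w$ bits, executes the step, and writes the new content. (An attempt to leave the allotted tape is ignored.) Written values are then forgotten, but every read and write of register $j$ is accompanied by commands to address $j$. A read is \emph{false} if it differs from the last value written to that register.

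\subsection{From cubic to quadratic space}

The first lemma stores a register as the bias of a coin, an encoding that goes back to Rabin \cite{Ra63}. The resulting tiny bias is magnified by a variant of the recursive construction that Brody and Verbin \cite{BV10} used for the coin problem.

\begin{lem}\label{lem:cubic}
Every $L\in\AMst$ has an $\varepsilon$-scheme with space $O(n^2)$, for every $\varepsilon\in(0,1)$. If $L\in\NT$, the scheme can be taken to be one-way.
\end{lem}

\begin{proof}
Let $V$ be the public-coin verifier for $L$. After a constant number of repetitions and the addition of a clock, we may view $V$ as a deterministic machine that reads a transcript and always halts within $2^{O(n^2)}$ steps. Its best acceptance probability is at least $\frac23$ on members, and at most $\frac13$ on nonmembers. A nondeterministic machine is the special case that disregards the coins, and our director will use public coins only for $V$.

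We define \emph{experiments} of levels $0,\ldots,m$. The probe is either \emph{active} or \emph{waiting}. It takes part in an experiment if it is active at the start. At the end of that experiment it is active again and holds an output bit, unless it has rejected.

\medskip\noindent\emph{Level 0.}
The director simulates one clocked run of $V$ with delegated memory, using registers of $w=O(n^2)$ bits. We regard the content of a register as a binary fraction in $[0,1)$. Let $\tau=2^{O(n^2)}$ be a power of two that bounds the number of writes, and let $\kappa=2^{-m-2w-4}/\tau$.

An active probe picks a random address $j$. At each write to register $j$, if it has not selected a write yet, it selects this one with probability $1/(2\tau)$. It then tosses two coins $\beta_1,\beta_2$ whose bias is the written value $u$. At the next read of register $j$, it tosses two coins $\beta_1',\beta_2'$ whose bias is the value $u'$ supplied by the prover, and records
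\[
\xi=(\beta_1-\beta_1')(\beta_2-\beta_2')\in\{-1,0,1\}.
\]
This product has expectation $(u-u')^2$. If no comparison is completed, the probe sets $\xi=0$. At the end of the run, it outputs the verdict $v\in\{0,1\}$ of $V$ with probability $\kappa$. Otherwise, it outputs 1 with probability $(1-\xi)/2$. For a fixed transcript, the output is therefore 1 with probability
\[
\tfrac12+\kappa\bigl(v-\tfrac12\bigr)-\tfrac12(1-\kappa)\,\Ex\xi .
\]
If no read is false, then $\Ex\xi=0$. If some read is false, the preceding write to that register is selected with probability at least $2^{-m}/(4\tau)$. All other comparisons have nonnegative expectation, so $\Ex\xi\ge2^{-m-2w}/(4\tau)=4\kappa$, and the displayed probability is at most $\frac12-\frac\kappa2$. A false read is thus no better for the prover than a rejection by $V$.

Consequently, on a member, an honest prover obtains output 1 with probability at least $\frac12+\frac\kappa6$. On a nonmember, no prover obtains it with probability above $\frac12-\frac\kappa6$.

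\medskip\noindent\emph{Level $j\ge1$.}
Fix $\ell=2^{\Theta(n)}$ with $(\ell-1)^m\kappa\ge n$. A \emph{trial} consists of $\ell$ experiments of level $j-1$, and has a target bit. It \emph{succeeds} if all $\ell$ outputs equal the target. An experiment of level $j$ is a sequence of pairs of trials, with targets 0 and 1 in this order. After each pair, the prover says whether there will be another. The output is the target of the first successful trial. If no trial succeeds, the probe rejects.

The director keeps the current target and the position within the current trial for every level, which takes $O(m\log\ell)=O(n^2)$ bits. The probe needs no stack, since an active probe knows that all the enclosing trials are still unspoiled. The rules for level $j$ are these:
\begin{itemize}
\item If an output of level $j-1$ differs from the target, the probe is sent to address $j-1$, where it waits for the end of the trial.
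\item If the probe completes a trial without such a mismatch, it is sent to address $j-1$, where it waits for the end of the experiment, remembering the target.
\item At the end of the experiment, a probe that is still active rejects.
\end{itemize}
A waiting probe obeys only shifts, and the appropriate wake-up command issued to its address. The wake-up commands come after the rules above have been applied.

The scheme consists of one experiment of level $m$. The probe accepts if the output is 1, and rejects otherwise, so $\acc+\rej=1$.

\medskip\noindent\emph{Nonmembers.}
Let $q_0=\frac12-\frac\kappa6$, and define $q_j$ by $\frac{q_j}{1-q_j}=\bigl(\frac{q_{j-1}}{1-q_{j-1}}\bigr)^{\ell}$. We claim that, whatever has happened before, an experiment of level $j$ in which the probe takes part ends with output 1 with probability at most $q_j$. We have shown this for $j=0$.

For the induction, let $q=q_{j-1}$, and consider a pair of trials that the probe enters while active. With probability at least $(1-q)^\ell$, no experiment of the first trial ends with output 1. In that case the probe takes part in no further trial, and the output cannot be 1. On the other hand, the second trial succeeds with probability at most $q^\ell$. Summing both bounds over the pairs shows that the odds of output 1 are at most $(q/(1-q))^\ell$, as claimed. Hence $\acc\le(1-\kappa/3)^{\ell^m}\le e^{-n/3}$.

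\medskip\noindent\emph{Members.}
The prover is honest at level 0, and asks for exactly $R=4^\ell$ pairs in every other experiment. The director stops within $(2\ell R)^m2^{O(n^2)}=2^{2^{O(n)}}$ steps.

First suppose that the supply of pairs is unlimited, and let $o_j$ be the odds of output 1 at level $j$. Then $o_0\ge1+\kappa/3$. If $p\ge\frac12$ is the probability of output 1 at level $j-1$, then
\[
o_j=\frac{(1-(1-p)^\ell)\,p^\ell}{(1-p)^\ell}\ge(1-2^{-\ell})\,o_{j-1}^{\ell}.
\]
For large $n$ we have $(1-2^{-\ell})o_0\ge1$, so $o_j\ge o_{j-1}^{\ell-1}$ by induction. Thus $o_m\ge(1+\kappa/3)^{n/\kappa}$, which tends to infinity.

Each pair contains a successful trial with probability at least $2^{-\ell}$, so a given experiment needs more than $R$ pairs with probability at most $\exp(-2^\ell)$. The actual run contains $2^{O(\ell m)}$ experiments. By the union bound, limiting the number of pairs changes the outcome with probability $o(1)$. Hence $\acc\to1$.
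\end{proof}

\subsection{From quadratic to linear space}

The next two constructions simulate a given $\varepsilon$-scheme faithfully until the prover commits a first \emph{deviation}, an event determined by the transcript. Let $\lambda$ be the probability of a deviation. Let $\acc_0$ and $\rej_0$ be the contributions of the transcripts without a deviation to the quantities $\acc$ and $\rej$ of the simulated scheme. By continuing arbitrarily after a deviation, we obtain a randomized prover for that scheme. For a nonmember, (S) then gives $\acc_0\le\varepsilon(\rej_0+\lambda)$ and $\rej_0+\lambda\ge1/B$, and so
\begin{equation}\label{eq:dev}
\acc_0+\lambda\le\varepsilon\,(\rej_0+2\lambda/\varepsilon),\qquad \rej_0+2\lambda/\varepsilon\ge1/B.
\end{equation}

The director of Lemma \ref{lem:cubic} runs for doubly exponentially many steps, and a single false read of \emph{its} memory must be punished. For this purpose we store a register in the exponent of a probability, as in Freivalds' test for the equality of two numbers \cite{Fr81}, which Condon and Lipton \cite{CL89} applied to counter machines.

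\begin{lem}\label{lem:quadratic}
If $L$ has an $\varepsilon$-scheme with space $O(n^2)$, where $\varepsilon<\frac12$, then it has a $2\varepsilon$-scheme with space $O(n)$. One-way schemes yield one-way schemes.
\end{lem}

\begin{proof}
The new director simulates the old one with delegated memory, and passes on its commands. The registers have $w=O(n)$ bits, and we regard their contents as integers below $X=2^w$. Choose an even number $K=2^{O(n)}$ with $2^{K/2}\ge2^{m+2}B^2/\varepsilon$. Put $H=KX-K/2$ and $\theta=2^{-H-1}$, so that $2^{-KX}=2\theta\,2^{-K/2}$.

There are two new commands, the \emph{left tick} and the \emph{right tick}. When it writes $y$ to register $j$, the director issues $Ky$ left ticks and $K(X-y)$ right ticks to address $j$. When it reads $y'$ from that register, it issues $K(X-y')$ left ticks and $Ky'$ right ticks to the same address. Counting the ticks takes $O(n)$ space.

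The new probe chooses one of two roles with equal probability.
\begin{itemize}
\item An \emph{imitator} runs the old probe, and ignores all commands concerned with the registers. It postpones any verdict until the director is about to stop. The director then has it toss $H$ coins. It delivers the verdict if all of them are heads, and abstains otherwise.
\item A \emph{guard} ignores the old commands. It picks a random address and a random side, left or right, and tosses a coin on each tick of its side. At the end of each read of its register, it rejects if all the coins for this read and the preceding write were heads. If the director stops, it abstains.
\end{itemize}
If $y$ is written and $y'$ is read, the two kinds of guard at that address toss $K(X+y-y')$ and $K(X-y+y')$ coins, respectively.

On a member, the prover follows (C) and makes no false reads. The new acceptance probability is $\theta\cdot\acc\ge\theta/B$. The guards reject with probability at most $B\,2^{-KX}\le\varepsilon\theta/B$, so the new rejection probability is at most $2\varepsilon\theta\cdot\acc$.

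On a nonmember, let the deviations be the false reads. Given a transcript with a false read, a guard rejects with probability at least
\[
2^{-m-2}\,2^{-K(X-1)}=2^{-m-1}\theta\,2^{K/2}\ge2\theta/\varepsilon .
\]
The new value of $\rej$ is therefore at least $\theta(\rej_0+2\lambda/\varepsilon)$, and the new value of $\acc$ is at most $\theta(\acc_0+\lambda)$. Now (S) follows from \eqref{eq:dev}. Both $B/\theta$ and the new running time in (C) are $2^{2^{O(n)}}$.
\end{proof}

\subsection{From linear to constant space}

The last step is based on the spot checks of \cite{CL88,DS92}. We add a timeout, which turns a director that never stops into an actual rejection.

\begin{lem}\label{lem:linear}
If $L$ has an $\varepsilon$-scheme with space $O(n)$, where $\varepsilon<\frac14$, then $L$ has a discreet finite state verifier with error $2\varepsilon$. One-way schemes yield one-way verifiers.
\end{lem}

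\begin{proof}
Short inputs are handled by the finite control. We may assume that the director has a single tape, initially holding $x$, and that its state determines the command it issues, if any. We may also assume that it consumes a transcript pair in every step, discarding those it does not need. Let $B$ be the bound for this version of the scheme.

Let $\Lambda=km$ for a sufficiently large constant $k$. A \emph{line} consists of $\Lambda-1$ symbols describing a configuration of the director, followed by a separator. A second track holds a binary counter, least significant digit first, which starts at 1 and is incremented modulo $2^{\Lambda-1}$ from line to line. The separator carries an answer of the prover. This answer and the public coin of the same communication step form the pair consumed by the director.

The interaction consists of \emph{rounds}. In each round, the prover is supposed to send the lines of a computation of the director. The round ends as soon as a symbol containing the stopping state has been processed. Sending an incorrect symbol is a deviation.

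At the start of each round, the verifier becomes a probe with probability $p=2^{-2\Lambda}$, and a \emph{checker} otherwise. A probe obeys the commands that it sees in the lines, and its acceptance or rejection is final. A checker never accepts. If a round ends without a decision, the next one begins.

Let $z_1z_2\cdots$ be the symbols of a round. The correct value of $z_{i+\Lambda}$ is determined by $z_{i-1},z_i,z_{i+1}$, the carry into position $i$, and the pair at the intervening separator. (If $z_i$ is a separator, then any separator is correct.) A finite automaton can collect this information. In a \emph{spot check at $i$}, the checker uses its input head to count the $\Lambda$ symbols after $z_i$. It then rejects unless exactly one of them is a separator, and the last one has the predicted value.

With probability $\frac12$, the checker begins by comparing the first line with the initial configuration. Whenever it is idle, it starts a spot check at the current position with probability $\frac12$. Whatever has happened before position $i-\Lambda$, it will reject earlier or start a spot check at $i$ with probability at least $d=2^{-\Lambda-2}$. In particular, the first deviation is detected with probability at least $d$.

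Both roles also run the timeout. They toss a private coin at each separator. After a line whose counter is zero, they reject if all these coins since the previous such line, or since the start of the round, were heads.

In an infinite round without deviations, the timeout rejects with probability 1. A checker rejects with probability 1 in \emph{every} infinite round. Indeed, if infinitely many spot checks would fail, it almost surely performs one of them. If only finitely many would fail, then eventually the lines have the right length and the counter advances correctly, so the timeout applies.

Let $x\notin L$, and consider one round, conditioned on the earlier ones. The probability of accepting, or of running forever in this round, is at most $p(\acc_0+\lambda)$. For large $n$, the probability of rejecting is at least
\[
p\cdot\rej_0+(1-p)d\lambda\ \ge\ p\,(\rej_0+2\lambda/\varepsilon).
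\]
By \eqref{eq:dev}, the latter is at least $p/B$, so there are almost surely only finitely many rounds. Also by \eqref{eq:dev}, the former is at most $\varepsilon$ times the latter. Summing over the rounds, we see that $x$ is rejected with probability at least $1-\varepsilon$.

Let $x\in L$, and let the prover follow (C) in every round. The timeout rejects in a given round with probability at most $B\,2^{-2^{\Lambda-2}}$, which is at most $\varepsilon p/B$ if $k$ is large enough. Each round therefore accepts with probability at least $(1-\varepsilon)p\cdot\acc>0$, and rejects with probability at most $2\varepsilon p\cdot\acc$. Hence $x$ is accepted with probability at least $1-2\varepsilon$.
\end{proof}

The three lemmas and Fact \ref{fact:fl} yield the lower bound.

\begin{thm}\label{thm:lower}
$\AMst\subseteq\DIPc$, and $\NT\subseteq\OIPc$. In both cases, the error can be made smaller than any positive constant.
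\end{thm}

\begin{cor}\label{cor:lower}
$\IPc$ contains $\NSPACE(n^3)$ and $\DTIME(2^{O(n^{3/2})})$, and therefore strictly contains $\mathsf{E}$. The class $\OIPc$ contains $\NSPACE(n^2)$.
\end{cor}

\section{The limits of discreet verifiers}\label{sec:upper}

Given the transcript, a discreet verifier is a time-varying Markov chain with $N=O(n)$ states, and it may run for $T=2^{2^{O(n)}}$ steps. If rounding errors are simply added up, following its distribution takes about $N\log T$ bits, which is exponential in $n$. We show that about $N^2\log\log T$ bits suffice when the rounding is randomized in a suitable way, even if the prover sees the rounded values.

\subsection{Sensitivity of Markov chains}

Fix integers $N,T\ge1$ and a number $0<\gamma<1$, and put
\[
k=\lceil3\log_2(2T^2/\gamma)\rceil,\qquad \sigma=(2k+2)^N .
\]
In this subsection, $M_1,\ldots,M_t$, with $t\le T$, are stochastic matrices of compatible sizes, each with at most $N$ rows and columns. Further, $b$ is a probability row vector, and $\alpha$ is a column vector with entries in $[0,1]$. Inequalities between matrices are entrywise.

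The following lemma is a relative-error form of the first-order Fourier bound of Steinke, Vadhan and Wan \cite{SVW14}. Its proof adapts the width reduction of Brody and Verbin \cite{BV10} and Steinberger \cite{St13}.

\begin{lem}\label{lem:sens}
Let $E_1,\ldots,E_t$ have zero row sums and satisfy $|E_i|\le M_i$. Then the function $F(\theta)=b\,(M_1+\theta E_1)\cdots(M_t+\theta E_t)\,\alpha$ satisfies $|F'(0)|\le\sigma\,(F(0)+\gamma)$.
\end{lem}

\begin{proof}
We prove the bound with $\sigma_N=(2k+2)^{N-1}-1$ in place of $\sigma$, by induction on $N$. The case $N=1$ is trivial. By adding unreachable states, assume that all the matrices are $N\times N$.

The desired inequality is preserved under averaging of functions $F$. The matrices $M_i\pm E_i$ are stochastic, so they are averages of deterministic maps. We may therefore assume that $b$ is a point mass, and that step $i$ applies a map $f_i^+$ with probability $(1+\theta)/2$, and a map $f_i^-$ otherwise. With $b_i=bM_1\cdots M_i$ and $\alpha_i=M_{i+1}\cdots M_t\alpha$, we have
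\[
F'(0)=\tfrac12\sum_{i,u}b_{i-1}(u)\bigl(\alpha_i(f_i^+(u))-\alpha_i(f_i^-(u))\bigr).
\]
Order the states at time $i$ so that $\alpha_i$ is nondecreasing, and exchange $f_i^+(u)$ with $f_i^-(u)$ whenever the former comes first. This preserves every $M_i$, and does not decrease $|F'(0)|$. Call step $i$ \emph{nontrivial} if now $f_i^+\ne f_i^-$. Two permutations, one of which is pointwise above the other, are equal. So in a nontrivial step, at least one of the two maps is not onto.

Independently for each step, \emph{freeze} it with probability $\frac12$ to a uniformly chosen one of its two maps. Let the other steps apply $f_i^+$ with probability $(1+2\theta)/2$. If $G(\theta)$ is the resulting random function, then $F=\Ex\, G$. Call a step \emph{narrow} if it is frozen to a map that is not onto. Each nontrivial step is narrow with probability at least $\frac14$. So, except with probability $T(3/4)^k\le\gamma/(2T)$, any $k$ consecutive nontrivial steps include a narrow one. Since $|G'(0)|\le2T$ always holds, the exceptional event contributes at most $\gamma$ to $|F'(0)|$.

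Outside that event, cut the chain after each narrow step. Every entry of the matrix $C(\theta)$ of a piece is a sum of products of at most $k$ factors $(1\pm2\theta)/2$. Hence $|C'(0)|\le2k\,C(0)$, and $C'(0)$ has zero row sums. The piece after the last cut contributes at most $2k\,G(0)$ to $|G'(0)|$. The other pieces form a chain with at most $N-1$ reachable states at each boundary. By induction, they contribute at most $2k\sigma_{N-1}(G(0)+\gamma)$. Taking expectations gives
\[
|F'(0)|\le(2k\sigma_{N-1}+2k+1)(F(0)+\gamma)\le\sigma_N(F(0)+\gamma).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:sens}
Let $b_i=bM_1\cdots M_i$ and $\alpha_i=M_{i+1}\cdots M_t\alpha$.
\begin{enumerate}
\item[(a)] $\sum_{i,u,v}b_{i-1}(u)M_i(u,v)\,|\alpha_i(v)-\alpha_{i-1}(u)|\le2\sigma(b_t\alpha+\gamma)$.
\item[(b)] If the matrices $\widetilde M_i$ are stochastic and $|\widetilde M_i-M_i|\le\zeta M_i$, where $\zeta\le\frac12$, then
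$|b\widetilde M_1\cdots\widetilde M_t\alpha-b_t\alpha|\le4\zeta\sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), let $s_i(u,v)$ be the sign of $\alpha_i(v)-\alpha_{i-1}(u)$, and let $\bar s_i(u)=\sum_vM_i(u,v)s_i(u,v)$. Take $E_i(u,v)=\frac12M_i(u,v)(s_i(u,v)-\bar s_i(u))$. Since $\alpha_{i-1}=M_i\alpha_i$, the sum in (a) equals $2F'(0)$.

For (b), move linearly from the $M_i$ to the $\widetilde M_i$. The intermediate matrices are at least $M_i/2$, so the derivative is everywhere at most $2\zeta\sigma(1+\gamma)$ in absolute value.
\end{proof}

\subsection{Following a distribution with little memory}

Let $\Delta$ be the set of distributions on $N$ states that give every state probability at least $\gamma$. For a parameter $\eta>0$, define the \emph{thresholds} $g_j=\gamma(1+\eta)^j$, $j\ge0$. The \emph{cell} of $b\in\Delta$ is the polytope of all distributions $b'$ such that, for every nonempty set $A$ of states and every $j$,
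\[
b(A)\in[g_j,g_{j+1})\quad\Longrightarrow\quad b'(A)\in[g_j,g_{j+1}].
\]
To \emph{round} $b$ is to replace it by a random vertex of its cell, chosen so that the expectation is $b$. A vertex is determined by $N-1$ equations of the form $b'(A)=g_j$. The total number of vertices of all cells is therefore at most
\begin{equation}\label{eq:count}
\bigl(2^N\cdot O(\eta^{-1}\log(2/\gamma))\bigr)^N .
\end{equation}

Unbiased rounding is familiar from approximate counting \cite{Mo78}, and from grid methods for partially observed processes \cite{Lo91}. What matters here is that the thresholds apply to \emph{all} sets of states. Rounding alone can then never carry the probability of a set across a threshold, however often it is repeated. We will charge the variance of the rounding errors to the probability that actually flows between sets, and bound that flow by Corollary \ref{cor:sens}.

Consider the following process, which starts from some $\hat b_0\in\Delta$. At time $t$, an adversary who sees the whole past chooses a stochastic $N\times N$ matrix $M_t$ with all entries at least $\gamma$. We put $b_t=\hat b_{t-1}M_t$, and obtain $\hat b_t$ by rounding $b_t$.

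\begin{lem}\label{lem:track}
Let $0<\delta<1$, and let
\[
\zeta=\frac{\delta}{17\sigma},\qquad \theta=\frac{1+\ln(2NT/\delta)}{\zeta},\qquad \eta\le\frac1{112\,\sigma\theta^2}.
\]
For every adversary, with probability at least $1-\delta$, we have $|\hat b_t(A)-(\hat b_0M_1\cdots M_t)(A)|\le\delta$ for all $t\le T$ and all sets $A$.
\end{lem}

\begin{proof}
We run the process backwards. The matrices
\[
Q_t(v,u)=\hat b_{t-1}(u)M_t(u,v)/b_t(v)
\]
are stochastic, and $b_tQ_t=\hat b_{t-1}$. For $s\le t$, let $\mu_{s,t}=\hat b_tQ_tQ_{t-1}\cdots Q_{s+1}$. Call the time $t$ \emph{good} if
\[
|\mu_{s,t}(u)-\hat b_s(u)|\le\zeta\,\hat b_s(u)\qquad\mbox{for all $s\le t$ and all $u$.}
\]

\noindent\emph{The conclusion holds at good times.}
Let $t$ be good, and for $1\le s\le t$ put
\[
\widetilde M_s(u,v)=\frac{\mu_{s,t}(v)Q_s(v,u)}{\mu_{s-1,t}(u)}
=M_s(u,v)\cdot\frac{\mu_{s,t}(v)}{b_s(v)}\cdot\frac{\hat b_{s-1}(u)}{\mu_{s-1,t}(u)} .
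\]
These matrices are stochastic, and $\mu_{0,t}\widetilde M_1\cdots\widetilde M_t=\hat b_t$. The numbers $b_s(v)$ and $\hat b_s(v)$ are within a factor $1+\eta\le1+\zeta$ of each other, so $|\widetilde M_s-M_s|\le4\zeta M_s$. By Corollary \ref{cor:sens}(b), replacing the $\widetilde M_s$ by the $M_s$ changes the probability of any set by at most $16\zeta\sigma$. Replacing $\mu_{0,t}$ by $\hat b_0$ changes it by at most $\zeta$. The total is at most $\delta$.

Let $t^*$ be the first time that is not good; note that time 0 is good. It remains to show that $\Pr[t^*\le T]\le\delta$.

\medskip\noindent\emph{A martingale and a potential.}
Fix a time $s<T$ and a state $u$, with indicator vector $\mathbf 1_u$. For $t\ge s$, let
\[
x_t=Q_t\cdots Q_{s+1}\mathbf 1_u/\hat b_s(u),\qquad Y_t=\hat b_tx_t=\mu_{s,t}(u)/\hat b_s(u).
\]
Then $Y_s=1$, and $b_tx_t=Y_{t-1}$ for $t>s$. So $Y_t-Y_{t-1}=e_tx_t$, where $e_t=\hat b_t-b_t$. In what follows, $\Ex$ denotes expectation over the rounding at time $t$, given everything before it. The vectors $b_t$ and $x_t$ are known at that point, and $\Ex\,e_t=0$.

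Define $\varphi(y)=(y-g_j)(g_{j+1}-y)/g_j$ for $y\in[g_j,g_{j+1}]$, and $\varphi(y)=0$ for $y\in[0,\gamma]$. This function is nonnegative and $\eta$-Lipschitz. For a nonempty set $A$, the numbers $b_t(A)$ and $\hat b_t(A)$ lie in the same interval $[g_j,g_{j+1}]$, so
\begin{equation}\label{eq:phi}
|e_t(A)|\le\eta\,b_t(A),\qquad
\varphi(b_t(A))-\Ex\,\varphi(\hat b_t(A))=\frac{\Ex\,e_t(A)^2}{g_j}\ge\frac{\Ex\,e_t(A)^2}{b_t(A)} .
\end{equation}
For a nonnegative vector $x$, write $\{x>h\}$ for the set of states where it exceeds $h$. Put
\[
\Psi(b,x)=\int_0^\infty\varphi\bigl(b\{x>h\}\bigr)\,dh,\qquad
R_t=\Psi(\hat b_t,x_t)-\Psi(b_t,x_t),\qquad
Z_t=\int_0^\infty|e_t\{x_t>h\}|\,dh .
\]
We have $\int_0^\infty b_t\{x_t>h\}\,dh=Y_{t-1}$. From \eqref{eq:phi}, using the Cauchy--Schwarz inequality for the last bound, we obtain
\begin{equation}\label{eq:Z}
|Y_t-Y_{t-1}|\le Z_t\le\eta Y_{t-1},\qquad |R_t|\le\eta Z_t,\qquad \Ex Z_t^2\le-Y_{t-1}\,\Ex R_t .
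\end{equation}

Fix a sign, and let $U_t=\pm\theta(Y_t-Y_{t-1})+8\theta^2R_t$. If $t\le t^*$, then $Y_{t-1}\le2$. As $8\theta\eta\le1$, it follows that $|U_t|\le2\theta Z_t\le1$, and
\[
\Ex\,e^{U_t}\le1+\Ex U_t+\Ex U_t^2\le1+8\theta^2\,\Ex R_t+4\theta^2\,\Ex Z_t^2\le1 .
\]
Hence $W_t=\exp\bigl(\sum_{s<i\le\min(t,t^*)}U_i\bigr)$ is a nonnegative supermartingale with $W_s=1$.

\medskip\noindent\emph{The potential cannot be spent too often.}
Suppose that $s<t^*\le T$, and let $t=t^*-1$. By telescoping,
\[
\sum_{s<i\le t}R_i=\Psi(\hat b_t,x_t)-\Psi(\hat b_s,x_s)-\sum_{s<i\le t}\bigl(\Psi(b_i,x_i)-\Psi(\hat b_{i-1},x_{i-1})\bigr).
\]
The first term is nonnegative, and $\Psi(\hat b_s,x_s)\le\eta Y_s=\eta$. The numbers $b_i(v)Q_i(v,v')$ form a coupling of $b_i$ and $\hat b_{i-1}$, so the Lipschitz bound on $\varphi$ gives
\[
\Psi(b_i,x_i)-\Psi(\hat b_{i-1},x_{i-1})\le\eta\sum_{v,v'}b_i(v)Q_i(v,v')\,|x_i(v)-x_{i-1}(v')| .
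\]
Since $t$ is good, $b_i\le2\mu_{i,t}$. Apply Corollary \ref{cor:sens}(a) to the initial distribution $\hat b_t$, the matrices $Q_t,\ldots,Q_{s+1}$, and $\alpha=\mathbf 1_u$. It shows that the right-hand sides above add up to at most
\[
2\eta\cdot2\sigma\,\frac{\mu_{s,t}(u)+\gamma}{\hat b_s(u)}\le12\eta\sigma .
\]
Finally, $|R_{t^*}|\le2\eta^2\le\eta$ by \eqref{eq:Z}. Altogether, $\sum_{s<i\le t^*}R_i\ge-14\eta\sigma$.

If $t^*\le T$, then $|Y_{t^*}-1|>\zeta$ for some $s<t^*$ and some $u$. For this pair and the appropriate sign,
\[
W_T\ge\exp(\theta\zeta-112\,\theta^2\eta\sigma)\ge2NT/\delta .
\]
By Markov's inequality, this has probability at most $\delta/(2NT)$ for each of the $2NT$ choices of $s$, $u$, and the sign.
\end{proof}

\subsection{Deciding the language}

\begin{lem}\label{lem:upper}
$\DIPc\subseteq\DTIME(2^{O(n^3)})$.
\end{lem}

\begin{proof}
Let $V$ be a discreet finite state verifier with error $\varepsilon$. We may assume that it begins with a communication step. Its \emph{states} on input $x$ will be its configurations just before a communication step, together with two absorbing states. One of these, $\bot$, stands for rejection. The other stands for acceptance, or for running forever without communicating. There are $N=O(n)$ states. Each transcript pair $(r,a)$ acts on them by a stochastic matrix $M_{r,a}$, which can be computed in polynomial time by solving linear equations. Every nonzero entry is at least $\rho=2^{-O(n)}$, as one sees by following a shortest path of configurations.

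Let $v$ be the supremum, over all provers, of the probability of never reaching $\bot$. Then $v\ge1-\varepsilon$ for members, and $v\le\varepsilon$ for nonmembers. Fix $\delta$, the reciprocal of an integer, with $7\delta<\frac12-\varepsilon$. We will approximate $v$ to within $7\delta$.

We first bound the length of the relevant computations, in the spirit of \cite{CL89}. Call a set of states \emph{safe} if some prover makes $\bot$ unreachable from all of its members, for all sequences of public coins. Safety is decided by a game on the $2^N$ sets of states. So if a set is unsafe, then against any prover, some sequence of at most $2^N$ coins makes $\bot$ reachable from it.

Put $q=(\delta/N)(\rho/2)^{2^N}$, $J=\lceil1/(q\delta)\rceil$, and $T_0=2^NJ$. Fix a prover, and consider the $J$ checkpoints $0,2^N,\ldots,(J-1)2^N$. At a checkpoint, let $A$ be the set of states other than $\bot$ that have probability at least $\delta/N$ given the transcript so far. If $A$ is unsafe, then $V$ enters $\bot$ during the next $2^N$ steps with conditional probability at least $q$. Since $V$ enters $\bot$ at most once, there is a checkpoint where $A$ is unsafe with probability at most $\delta$. Let the prover switch there to a strategy witnessing the safety of $A$, whenever one exists. This shows that the original prover survives $T_0$ steps with probability at most $v+2\delta$.

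Now consider the game that stops after each step with probability $1/T_1$, where $T_1=T_0/\delta$, and pays the probability that the state at that time is not $\bot$. It stops before step $T_0$ with probability at most $\delta$, so its value lies in $[v,v+3\delta]$. It lasts longer than $T=T_1/\delta$ steps with probability at most $\delta$.

Let $\gamma=\delta/(N(T_1+1))$. Modify the initial distribution and each $M_{r,a}$ so that, with probability $N\gamma$, the state is replaced by a uniformly random one. All entries are now at least $\gamma$, and the value has changed by at most $\delta$.

Finally, define the \emph{rounded game}, whose positions are distributions known to the prover. From the position $\hat b$, a coin $r$ is tossed, the prover chooses $a$, and $\hat bM_{r,a}$ is rounded. When the game stops, the payoff is the mass of the position outside $\bot$. A strategy for the unrounded game can be used in the rounded one by ignoring the roundings. Conversely, a strategy for the rounded game can be used in the unrounded one by simulating the roundings. (Here we use discretion: the distribution of $r$ does not depend on the position.) Choose $\eta$ as in Lemma \ref{lem:track}. Under either correspondence, the two payoffs are within $\delta$ of each other, except with probability $2\delta$. The value of the rounded game is therefore within $7\delta$ of $v$.

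We have $\log(T/\gamma)=2^{O(n)}$, and hence $\sigma=2^{O(n^2)}$. So $\eta$ can be a power of two with $1/\eta=2^{O(n^2)}$. By \eqref{eq:count}, the rounded game has $2^{O(n^3)}$ positions. Their coordinates are rationals with $2^{O(n^2)}$ bits. They can be listed by solving the defining equations, and rounding distributions can be found by linear programming. The game is then an explicitly given discounted Markov decision process, whose value is computed by one more linear program. All of this takes time $2^{O(n^3)}$.
\end{proof}

Combining Theorem \ref{thm:lower} with Lemma \ref{lem:upper} and Fact \ref{fact:condon}, we arrive at our main result.

\begin{thm}\label{thm:main}
\[
\AMst\ \subseteq\ \DIPc\ \subseteq\ \AMs .
\]
In particular, $\NSPACE(n^3)\subseteq\DIPc\subseteq\DTIME(2^{O(n^3)})$.
\end{thm}

Changing the exponent in either of the last two bounds would put $\NSPACE(s)$ inside $\DTIME(2^{o(s)})$ for some power $s$ of $n$, improving on exhaustive search of the configuration graph. If $\mathsf{NL}=\mathsf{P}$, the two bounds coincide by padding.

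\section{Perfect completeness}\label{sec:perfect}

For polynomial-time verifiers without a space bound, perfect completeness can be assumed at no cost. For finite state verifiers it cannot.

\begin{thm}\label{thm:perfect}
Some language in $\IPc$ has no finite state verifier with perfect completeness. Some language in $\OIPc$ has no one-way finite state verifier with perfect completeness.
\end{thm}

\begin{proof}
Suppose that a finite state verifier for $L$ has perfect completeness. Then $x\in L$ if and only if some prover makes rejection impossible. This condition depends only on which configurations are consistent with the communication, and not on their probabilities. Following Reif \cite{Re79}, it is decided by a safety game on the $2^{O(n)}$ sets of configurations, so $L\in\mathsf{E}$. If the verifier is one-way, it suffices to guess a certificate symbol by symbol, maintaining the current set, until some set repeats without rejection having become possible. In that case $L\in\NSPACE(n)$.

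Both claims now follow from Corollary \ref{cor:lower}, by the hierarchy theorems for deterministic time and for nondeterministic space \cite{Ib72}.
\end{proof}

\section{Open questions}\label{sec:open}

Table \ref{table:summary} collects the bounds discussed in this paper.

\begin{table}[h]
\centering
\caption{Finite state verifiers under the strong definition.}\label{table:summary}
\smallskip
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|l|c|c|}
\hline
\textit{verifier's messages} & \textit{lower bound} & \textit{upper bound}\\ \hline\hline
none & $\NT$ & $\DTIME(2^{O(n^3)})$\\ \hline
public coins & $\AMst$ & $\DTIME(2^{O(n^3)})$\\ \hline
arbitrary & $\AMst$ & $\mathsf{ATIME}(2^{2^{O(n)}})$ \cite{CL89}\\ \hline
\end{tabular}
\end{table}

Is all of $\IPc$ contained in $\DTIME(2^{O(n^3)})$? A verifier that is not discreet can send a coin whose bias depends on a secret by a doubly exponentially small amount. A patient prover can learn the secret from such coins, and Lemma \ref{lem:track} does not account for this flow of information.

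Can the time bound in Theorem \ref{thm:lower} be removed? This would give $\DIPc=\DTIME(2^{O(n^3)})$. Does $\OIPc$ contain $\NSPACE(n^3)$?

Our verifiers take doubly exponential expected time, even with an honest prover. How much time, and how many private coins, are really needed to verify $\NSPACE(n^3)$?

\appendix
\section{The proof of Fact \ref{fact:fl}}\label{app:fl}

We use the method of \cite{FL93}. By \cite{CKS81}, a language in $\NSPACE(n^3)$ has an alternating machine with space $O(n^3)$ and time $t=n^{O(1)}$. A language in $\DTIME(2^{O(n^{3/2})})$ has one with space $O(n^{3/2})$ and time $t=2^{O(n^{3/2})}$. We may assume that the machine has one tape, that every configuration has two successors, and that halting configurations are their own successors.

Cut the configurations into $k$ blocks, and let $H$ be the set of possible blocks. In the first case, use blocks of $\Theta(\log n)$ cells, so that $|H|\le n$ and $k=O(n^3/\log n)$. In the second case, use single cells. Identify $H$ with a subset of the smallest field $\mathbb F$ of characteristic two that has at least $48kt|H|^2$ elements. In both cases, $O(k+|H|^2)$ field elements fit in $O(n^3)$ bits.

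Each block of the successors $f_0(y)$ and $f_1(y)$ of a configuration $y$ depends on three blocks of $y$. We represent it by a polynomial of degree below $|H|$ in each of these three variables. The indicators $\mathit{ex}(y)$ and $A_0(y)$ of the existential and the accepting configurations are sums of univariate polynomials of degree below $|H|$. Let $\mathit{eq}(z,y)$ be the polynomial of individual degree below $|H|$ that tests equality on $H^k$. Define
\[
A_{i+1}(z)=\sum_{y\in H^k}\mathit{eq}(z,y)\,\bigl(P_0P_1+\mathit{ex}(y)(P_0+P_1)\bigr),\qquad\mbox{where }P_\beta=A_i(f_\beta(y)).
\]
Each $A_i$ has individual degree below $|H|$. On a configuration, it takes the value 1 if that configuration accepts within $i$ steps, and 0 otherwise. The summand has degree at most $8|H|^2$ in each variable of $y$.

The prover starts by claiming that $A_t$ is 1 on the initial configuration. In $k$ rounds, the sum-check protocol \cite{LFKN92} reduces a claim about a value of $A_{i+1}$ to claims about the values of $A_i$ at two points. These are merged in $k$ further rounds. In round $j$, the prover sends the restrictions of $A_i$ to the lines through the two points in the $j$th coordinate direction. The verifier checks them against the two claims, sets the $j$th coordinate of both points to the same random element, and updates the claims. At the end the points coincide, and the verifier rejects unless the claimed values agree. The final claim, about $A_0$, is checked directly.

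An honest prover is always accepted. In each of the $2kt$ rounds, the prover gets rid of a false claim with probability at most $8|H|^2/|\mathbb F|$, so the error is at most $\frac13$. Every message is stored in full before the next coins are tossed. The verifier holds $O(k+|H|^2)$ field elements at any time, and runs in time polynomial in $n$ and $t$, which is $2^{O(n^2)}$. \qed

\end{document}
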